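# Lie groups whose Fourier and Rajchman algebras coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real Lie groups, and all almost connected locally compact groups, whose Fourier algebra equals their Rajchman algebra. The answer is a condition on coadjoint stabilizers, and all these groups are amenable. We remove the type I hypothesis from Knudby's sufficient criterion and prove its converse for connected Lie groups. We also answer Knudby's questions on type I and on direct products, and disprove his conjecture on compact extensions.

## 1. Introduction

Let $G$ be a locally compact group with Fourier algebra $A(G)$, Fourier–Stieltjes algebra $B(G)$ and Rajchman algebra $B_0(G)=B(G)\cap C_0(G)$. We study the equality
$$A(G)=B_0(G).\tag{$\star$}$$
Representations are unitary and strongly continuous. We write $\lambda_G$ for the left regular representation and $G^\circ$ for the identity component.

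### Previous results

Property $(\star)$ holds for the $ax+b$ group (Khalil [Kh]) and for minimal parabolic subgroups in real rank one (Knudby [K1]). It fails for noncompact groups that are abelian (Hewitt–Zuckerman [HZ]), nilpotent (Knudby [K2]), or connected and unimodular (Baggett [Ba]). For second countable groups it implies that $\lambda_G$ is completely reducible [BT2], and the converse is false [BT1, K2].

The best general sufficient condition is due to Knudby [K2, §8]. A second countable group **of type I** satisfies $(\star)$ if the following holds.

> **(II)** There is a countable family of noncompact closed subgroups such that every irreducible representation is either contained in $\lambda_G$ or trivial on a member of the family.

Knudby asked whether a group satisfying $(\star)$ can fail to be of type I, whether $(\star)$ passes to direct products, and whether a nonamenable group can satisfy it. He also conjectured that $(\star)$ passes from $G/K$ to $G$ when $K$ is compact and normal. To my knowledge these problems have remained open, and no characterization of $(\star)$ was known even for solvable Lie groups.

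### New results

Let $G$ be a connected Lie group, $T$ its largest central torus, and $\mathfrak t\subset\mathfrak g$ their Lie algebras. Write the characters of $T$ as $\chi_\tau(\exp X)=e^{i\tau(X)}$, where $\tau$ runs through a lattice $\Lambda\subset\mathfrak t^*$. Let $G_\ell$ be the stabilizer of $\ell\in\mathfrak g^*$, and put
$$\mathfrak g^*_\tau=\{\ell\in\mathfrak g^*:\ell|_{\mathfrak t}=\tau\},\qquad \Sigma_\tau=\{\ell\in\mathfrak g^*_\tau: G_\ell\text{ is not compact}\}.$$
If $T$ is trivial, there is just one such set, $\Sigma_0\subset\mathfrak g^*$.

**Theorem A.** *For a connected Lie group $G$ the following are equivalent.*

1. *$A(G)=B_0(G)$.*
2. *$G$ satisfies (II).*
3. *For every $\tau\in\Lambda$, the set $\Sigma_\tau$ lies in a finite union of proper affine subspaces of $\mathfrak g_\tau^*$.*

*An arbitrary real Lie group satisfies $(\star)$ if and only if it has finitely many components and its identity component satisfies (3). An almost connected group satisfies $(\star)$ if and only if all its Lie quotients by compact normal subgroups do.*

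For exponential solvable groups, coadjoint stabilizers are connected and compact subgroups are trivial. Such a group therefore satisfies $(\star)$ exactly when the real zeros of the polynomial $\ell\mapsto\det\big(\ell([X_i,X_j])\big)$ lie in finitely many hyperplanes. Here $(X_i)$ is any basis of $\mathfrak g$.

**Theorem B.** *A second countable locally compact group satisfies $(\star)$ if the following holds.*

> **(II′)** *There is a countable family of noncompact closed subgroups such that every irreducible representation either is contained in $\lambda_G$ or has a nonzero vector fixed by a member of the family.*

*For second countable almost connected groups, (II′) is equivalent to $(\star)$.*

**Theorem C.**

1. *There is a simply connected solvable Lie group that satisfies $(\star)$ and is not of type I.*
2. *For all locally compact groups, $G_1\times G_2$ satisfies $(\star)$ if and only if $G_1$ and $G_2$ do.*
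3. *If a locally compact group $G$ satisfies $(\star)$, then $G^\circ$ is amenable and $G/G^\circ$ satisfies $(\star)$. If moreover $G$ is a real Lie group, is almost connected, or is the group of $\mathbb Q_p$-points of a linear algebraic group, then $G$ is amenable.*
4. *There is a connected solvable Lie group $G$ with a central circle $T$ such that $G/T$ satisfies $(\star)$ and $G$ does not.*

Part (3) reduces Knudby's amenability question to totally disconnected groups. I do not settle it for all such groups.

## 2. Tools

Call a representation *mixing* if all its coefficients vanish at infinity, and *subregular* if it is contained in a multiple of $\lambda_G$. Since $B_0(G)$ is spanned by its positive definite elements, $(\star)$ says that **every mixing representation is subregular**. A *discrete series* is an irreducible subrepresentation of $\lambda_G$.

Restriction to and induction from closed subgroups preserve subregularity. If a closed subgroup $H$ has finite index, or is normal and cocompact, then $\pi\subset\operatorname{Ind}_H^G(\pi|_H)$. In these two cases $\pi$ is subregular as soon as $\pi|_H$ is.

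We use the following known results.

* **(T1)** [K2, §5] Property $(\star)$ passes to open subgroups, to $G^\circ$, and to quotients by compact normal subgroups. It passes from an open subgroup of finite index to the whole group. It implies that the centre is compact.
* **(T2)** [BT2, Theorem 2.1] If $G$ is second countable and satisfies $(\star)$, then $\lambda_G$ is a direct sum of irreducible representations.
* **(T3)** [Mo] Let $G$ be a connected Lie group and $Y\in\mathfrak g$. Let $\mathfrak h$ be the smallest ideal such that $\operatorname{Ad}(\exp\mathbb RY)$ acts as a relatively compact group on $\mathfrak g/\mathfrak h$. In any representation, a vector fixed by $\exp\mathbb RY$ is fixed by $\exp\mathfrak h$.

If $\operatorname{ad}Y$ is nilpotent in (T3), then $[Y,\mathfrak g]\subset\mathfrak h$. The vector is then fixed by the analytic subgroup of the ideal $\mathbb RY+\mathfrak h$.

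A connected locally compact group has a largest compact normal subgroup, and the quotient by it is a Lie group. If the group satisfies $(\star)$, then by (T1) this quotient satisfies $(\star)$ and has trivial centre.

**Lemma 2.1.** *Suppose $G$ has a discrete series. Then there is no sequence $g_n\to\infty$ such that conjugation by $g_n^{\pm1}$ tends to the identity uniformly on compact sets.*

*Proof.* Let $\sigma$ be a discrete series and $\rho$ the right regular representation. On the $\sigma$-isotypic part of $L^2(G)$ we have $\lambda_G=\sigma\otimes1$ and $\rho=1\otimes\rho'$. So $g\mapsto\lambda_G(g)\rho(g)$ is mixing on this part. For a sequence as in the statement, testing on $C_c(G)$ gives $\lambda_G(g_n)\rho(g_n)\to1$ strongly, a contradiction. ∎

The next lemma is a version of the weak limit argument of Howe and Moore [HM].

**Lemma 2.2.** *Let $G$ be a connected real Lie group, or the group of $\mathbb Q_p$-points of a connected algebraic subgroup of $\mathrm{GL}_d$. Suppose $G$ has a discrete series. Then every non-mixing representation $\pi$ has a nonzero vector fixed by a one-parameter group $\exp(tY)$, with $Y\neq0$ and $\operatorname{ad}Y$ nilpotent. If $G$ is a matrix group, $Y$ is a nilpotent matrix.*

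*Proof.* We may assume that $\pi$ acts on a separable space. Choose $g_n\to\infty$ with $\pi(g_n)\to R\ne0$ weakly.

Suppose a subsequence of $\operatorname{Ad}g_n$ converges in $\mathrm{GL}(\mathfrak g)$. Then suitable quotients $h_n=g_n^{-1}g_{m(n)}$ tend to infinity while $\operatorname{Ad}h_n\to1$. Conjugation by $h_n^{\pm1}$ then tends to the identity uniformly on compact sets. In the real case this follows from connectedness. In the $p$-adic case it holds because conjugation factors through an algebraic action of the adjoint image. This contradicts Lemma 2.1.

After passing to a subsequence, and to inverses if necessary, we therefore have $\|\operatorname{Ad}g_n\|\to\infty$. Passing to a further subsequence, choose $X_n\to0$ with
$$Y_n=\operatorname{Ad}(g_n)X_n\to Y\ne0.$$
Continuity of the characteristic polynomial gives the nilpotency assertions. For fixed $t$ we have $\exp(tY_n)\to\exp(tY)$. In the $p$-adic case the exponentials are defined for large $n$, and they converge because $Y_n^d\to0$. Taking weak limits in
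$$\pi(\exp tY_n)\pi(g_n)=\pi(g_n)\pi(\exp tX_n)$$
gives $\pi(\exp tY)R=R$. ∎

## 3. The general criterion, products and components

**Proof of sufficiency in Theorem B.** Let $\pi$ be mixing. We may assume it is cyclic, so that it acts on a separable space. It has a decomposition $\pi=\int^\oplus\pi_x\,d\mu(x)$ into irreducible representations; no type I hypothesis is needed for this [Di, §8.5].

Let $H$ belong to the family and let $(h_k)$ be dense in $H$. The space of $H$-fixed vectors is the kernel of the decomposable operator
$$\sum_k2^{-k}\big(2-\pi(h_k)-\pi(h_k)^*\big).$$
This kernel is zero because $\pi$ is mixing. Hence almost no $\pi_x$ has a nonzero $H$-fixed vector.

Since the family is countable, almost every $\pi_x$ is a discrete series. There are only countably many classes of these, and each class determines a measurable set of $x$. A direct integral of equivalent irreducible representations is a multiple of that representation [Di, §8.1]. So $\pi$ is subregular. ∎

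The next two proofs use a standard reduction to second countable groups. A positive definite function vanishing at infinity is supported on an open $\sigma$-compact subgroup $U$. By the Kakutani–Kodaira theorem, any continuous positive definite function on $U$ factors through a second countable quotient $U/K$ with $K$ compact. Conversely, elements of $A(U/K)$, pulled back and extended by zero, lie in $A(G)$.

**Proof of Theorem C(2).** Suppose $G_1\times G_2$ satisfies $(\star)$, and let $\sigma$ be a mixing representation of $G_1$. Then $\sigma\boxtimes\lambda_{G_2}$ is mixing, hence subregular. Restricting to $G_1$ shows that $\sigma$ is subregular. The same argument applies to $G_2$.

Conversely, suppose both factors satisfy $(\star)$. In the reduction above, $U$ and $K$ can be chosen to be products. By (T1) we may therefore assume that both factors are second countable.

Let $\pi$ be mixing. By $(\star)$ and (T2), $\pi|_{G_1}$ is a direct sum of discrete series. Since $\pi(G_2)$ commutes with $\pi(G_1)$,
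$$\pi=\bigoplus_\sigma\sigma\boxtimes\rho_\sigma,$$
where $\sigma$ runs over the discrete series of $G_1$. Each $\rho_\sigma$ is mixing, hence subregular. Thus $\pi$ is subregular. ∎

**Lemma 3.1.** *Let $G$ be second countable and satisfy $(\star)$. Let $R$ be an open normal subgroup and $\sigma$ a discrete series of $R$. Then $R$ has finite index in the stabilizer $G_\sigma$ of the class of $\sigma$.*

*Proof.* By Clifford–Mackey theory, the commutant of $\operatorname{Ind}_R^G\sigma$ is a twisted group von Neumann algebra of $G_\sigma/R$. It has a faithful normal tracial state for which the canonical unitaries $u_\gamma$ are orthonormal.

The induced representation is subregular, hence completely reducible by (T2). Its commutant is thus finite and atomic, so it is a product of matrix algebras. If $G_\sigma/R$ were infinite, a sequence of the unitaries $u_\gamma$ would tend weakly to zero. This is impossible in a matrix summand. ∎

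Taking $R=\{1\}$ and using (T1), we recover the known fact that a discrete group satisfying $(\star)$ is finite.

**Proposition 3.2.** *If $G$ satisfies $(\star)$, so does $G/G^\circ$.*

*Proof.* Apply the reduction to the pullback of a positive definite function in $B_0(G/G^\circ)$, noting that $(U/K)^\circ=G^\circ K/K$. We may thus assume that $G$ is second countable. Divide by the largest compact normal subgroup of $G^\circ$. Then $G^\circ$ is a centre-free Lie group without nontrivial compact normal subgroups.

Let $C$ be the centralizer of $G^\circ$. Choose an open almost connected subgroup $U$ and a compact normal subgroup $K\subset U$ with $U/K$ Lie. Then $K\cap G^\circ=\{1\}$, so $K\subset C$, and $G^\circ K$ is open. Hence $R=G^\circ\times C$ is an open normal subgroup of $G$. By Theorem C(2), $C$ satisfies $(\star)$.

The group $\operatorname{Aut}(G^\circ)=\operatorname{Aut}(\mathfrak g)$ is real algebraic, so it has finitely many components. It acts continuously on $L^2(G^\circ)$ and permutes the mutually orthogonal isotypic subspaces. Its identity component therefore fixes the class of every discrete series. Passing to an open subgroup of finite index, we may assume that $G$ fixes the class of a discrete series $\pi$ of $G^\circ$. Lemma 3.1, applied to $\pi\boxtimes\sigma$, shows that $G_\sigma/R$ is finite for every discrete series $\sigma$ of $C$.

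Now let $\rho$ be a mixing representation of $G/G^\circ$. Its restriction to the open normal subgroup $C$ is a sum of discrete series. So $\rho$ is a direct sum of representations induced from the groups $G_\sigma/G^\circ$, acting on the $\sigma$-isotypic subspaces. The inducing representations are subregular, since they are subregular on the finite index subgroup $C$. Hence $\rho$ is subregular. ∎

## 4. Amenability

**Proposition 4.1.** *Let $G$ be connected and locally compact, or the group of $\mathbb Q_p$-points of a linear algebraic group. If $G$ satisfies $(\star)$, it is amenable.*

*Proof.* By Section 2 we may assume $G\subset\mathrm{GL}_d(k)$, where one of the following holds:

* $k=\mathbb R$ and $G$ is a connected Lie group, embedded by its adjoint representation;
* $k=\mathbb Q_p$ and $G$ is the group of points of a connected algebraic group.

Suppose $G$ is not amenable. Then it is not solvable-by-compact, so a Levi subalgebra contains an $\mathfrak{sl}_2$-triple $(X_+,H,X_-)$. The triple integrates to a homomorphism $\mathrm{SL}_2(k)\to G$.

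Let $\mathfrak u_\pm$ be the sums of the positive and negative eigenspaces of $\operatorname{ad}H$ in $\mathfrak g$. Put $U_\pm=\exp\mathfrak u_\pm$, and let $Z$ be the centralizer of $H$ in $G$. Let $\mathbf P\subset\mathrm{GL}_d$ be the connected algebraic group with Lie algebra
$$\mathfrak p=kH\oplus\mathfrak u_+,$$
and put $P=G\cap\mathbf P(k)$. Then $P=DU_+$, where $D=P\cap Z$ is central in $Z$.

We show that the natural unitary representation $\sigma$ on $L^2(G/P)$ is mixing but not subregular.

**Step 1: $\sigma$ is mixing.** We argue as in Furstenberg's proof of the Borel density theorem. If $\sigma$ is not mixing, (T2) and Lemma 2.2 give a nilpotent $Y\ne0$ such that $\exp(kY)$ fixes a nonzero vector. The squared modulus of this vector defines a nonzero finite measure on $G/P$ that is absolutely continuous and $\exp(kY)$-invariant.

By Chevalley's theorem, $\mathrm{GL}_d/\mathbf P$ embeds equivariantly in a projective space. There, every orbit of a unipotent one-parameter group converges to a fixed point as $|t|\to\infty$. By dominated convergence, a finite invariant measure is carried by the fixed points.

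Thus $\operatorname{Ad}(g)^{-1}Y\in\mathfrak p$ for a set of $g$ of positive Haar measure. This condition then holds for all $g$, by analyticity in the real case and by irreducibility in the algebraic case. So $\operatorname{Ad}(G)Y$ spans a nonzero $\mathfrak{sl}_2$-module inside $\mathfrak p$. This module has no negative weights, so it is trivial. It therefore equals $kH$ and commutes with $X_+$, which is absurd.

**Step 2: $\sigma$ is not subregular.** Let $a\in D$ be the image of $\operatorname{diag}(s,s^{-1})$, where $|s|>1$. Conjugation by $a$ contracts $U_-$. Let $\delta$ be the factor by which $u\mapsto a^{-1}ua$ expands Haar measure on $U_-$. Since $\mathrm{SL}_2(k)$ is perfect, the modular function $\Delta$ of $G$ satisfies $\Delta(a)=1$.

Multiplication $U_-\times Z\times U_+\to G$ is injective, by block triangular decomposition, and has invertible differential. So $G/P$ contains an open set $\Omega\cong U_-\times Z/D$. Identify the vectors supported in $\Omega$ with $L^2(U_-\times Z/D)$, using Haar measures. Then $U_-$ acts by left translation in the first variable, and
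$$(\sigma(a)v)(u,z)=\delta^{1/2}v(a^{-1}ua,z).$$

Choose a nonzero $v_0\ge0$ with compact support in $\Omega$. Choose a nonzero $\eta\ge0$ in $C_c(G)$, supported so close to $1$ that $v=\sigma(\eta)v_0$ also has compact support in $\Omega$. Fix a nonzero $\varphi\ge0$ in $C_c(U_-)$ and define
$$F_n=\delta^{n/2}\int_{U_-}\varphi(x)\,\lambda_G(xa^n)\eta\,dx\ \in C_c(G).$$
A change of variables gives
$$(\sigma(F_n)v_0)(u,z)=\int_{U_-}\varphi(u\,a^ny^{-1}a^{-n})\,v(y,z)\,dy.$$
By uniform continuity of $\varphi$, these vectors converge in $L^2$ to
$$v_\infty(u,z)=\varphi(u)\int_{U_-}v(y,z)\,dy,$$
which is nonzero.

The function $c(u)=\langle\lambda_G(u)\eta,\eta\rangle$ lies in $C_c(U_-)$, since $U_-$ is closed. Young's inequality gives
$$\|F_n\|_2^2=\delta^n\iint\varphi(x)\varphi(y)\,c(a^{-n}y^{-1}xa^n)\,dx\,dy\le\|\varphi\|_2^2\,\|c\|_1.$$
The support of $F_n$ lies in $(\operatorname{supp}\varphi)\,a^n\,(\operatorname{supp}\eta)$. These sets leave every compact set, and $\Delta$ is uniformly bounded on them. Choose a subsequence with disjoint supports, and let $\Phi_m$ be the average of its first $m$ terms. Then
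$$\|\Phi_m^*\|_2=\|\Delta^{1/2}\Phi_m\|_2\to0,\qquad \sigma(\Phi_m)v_0\to v_\infty .$$

For $w\in C_c(G)$ there is a constant $C_w$ with $\|F*w\|_2\le C_w\|F\|_2$ for all $F\in C_c(G)$. Suppose $\sigma$ were subregular. Projecting finite sums of such vectors onto the space of $\sigma$ would give a dense set of $w$ with $\|\sigma(F)w\|\le C_w\|F\|_2$. For each of them,
$$\langle v_\infty,w\rangle=\lim_m\langle v_0,\sigma(\Phi_m^*)w\rangle=0.$$
This contradicts $v_\infty\ne0$. ∎

By Proposition 3.2, a real Lie group satisfying $(\star)$ has finitely many components. Together with Proposition 4.1, this proves **Theorem C(3)**.

## 5. Compact stabilizers and subregular representations

### A lemma on central extensions

Let $1\to\mathbb T\to E\to L\to1$ be a central extension of Lie groups by the circle. A representation of $E$ is *genuine* if each $z\in\mathbb T$ acts as the scalar $z$.

**Lemma 5.1.** *Suppose $L$ is a closed subgroup of $\mathbb R^r\times K$, where $K$ is a compact Lie group. Let $m\in\mathfrak e^*$ be nonzero on the Lie algebra of $\mathbb T$. Then $E_m$ is compact if and only if every genuine representation of $E$ is subregular.*

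*Proof.* Both conditions are unchanged on passing to an open subgroup of finite index. We may therefore assume that $K$ is connected and that $L$ projects densely into $K$. Then $[L,L]$ is dense in the compact semisimple group $S=[K,K]$, so $S\subset L$. Hence
$$L=BS,\qquad B=L\cap(\mathbb R^r\times Z(K)),$$
and $B$ is closed and central in $L$.

Let $E_B$ be the preimage of $B$ in $E$. Commutators in $E$ define a continuous bicharacter $c:B\times L\to\mathbb T$, which is trivial on $B\times S$. The Lie algebra of $S$ lifts to $\mathfrak e$, and the corresponding analytic subgroup $S'$ is compact. We have $E=E_BS'$, and the two factors commute. Put
$$B_1=\{b\in B:c(b,B^\circ)=1\}.$$
A lift of $b\in B$ acts on $\mathfrak e$ by adding the differential of $c(b,\cdot)$ in the direction of $\mathbb T$. So it fixes $m$ exactly when $b\in B_1$. The two factors act separately on $\mathfrak e=\mathfrak e_B\oplus\mathfrak s'$. Consequently $E_m$ is compact if and only if $B_1$ is compact.

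*Suppose $B_1$ is not compact.* Choose $b\in B_1$ with nonzero component in $\mathbb R^r$. The character $c(b,\cdot)$ factors through the discrete abelian group $L/B^\circ S$, whose dual is compact. So $c(b^{n_j},\cdot)\to1$ uniformly on compact sets for some $n_j\to\infty$. Lifts of $b^{n_j}$ form a sequence as in Lemma 2.1. Thus $E$ has no discrete series. It does have genuine irreducible representations, and none of them is subregular.

*Suppose $B_1$ is compact.* Define $\kappa:B\to\widehat{B^\circ}$ by $\kappa(b)=c(b,\cdot)|_{B^\circ}$. Write $B^\circ=T_1\times V$, with $T_1$ a torus and $V$ a vector group. By connectedness, $c(B^\circ,T_1)=1$. The radical of $c|_{V\times V}$ therefore lies in $B_1$, so it is zero. It follows that $\kappa(V)$ is the identity component of $\widehat{B^\circ}$. Thus $\kappa$ has open image and compact kernel, and it is proper by the open mapping theorem.

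Let $\psi$ be a positive definite coefficient of $\pi|_{E_B}$, where $\pi$ is genuine. Let $h$ be a probability density on $B^\circ$ with compactly supported Fourier transform. For $y\in E_B$ with image $b\in B$, put
$$\psi_h(y)=\int_{B^\circ}\psi(\tilde x^{-1}y\tilde x)\,h(x)\,dx=\psi(y)\int_{B^\circ}c(b,x)\,h(x)\,dx,$$
where $\tilde x$ is any lift of $x$. This function is positive definite. It has compact support because $\kappa$ is proper, so it lies in $A(E_B)$.

As $h$ runs through Fejér kernels, $\psi_h\to\psi$ in the norm of $B(E_B)$. Hence $\pi|_{E_B}$ is subregular. Since $E_B$ is normal and cocompact, $\pi$ is subregular. ∎

### The orbit method for the nilradical

Let $G$ be a connected Lie group with nilradical $N$. The torus $T$ is the largest compact subgroup of $N$, and $N/T$ is simply connected. Put $\mathfrak n^*_\tau=\{f\in\mathfrak n^*:f|_{\mathfrak t}=\tau\}$. We need two more classical results.

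**(T4)** (Kirillov theory [CG, CGG].) The group $N$ is of type I. The Kirillov map $f\mapsto\pi_f$ identifies $\widehat N$, equivariantly and as a Borel space, with the set of $N$-orbits in $\bigcup_{\tau\in\Lambda}\mathfrak n_\tau^*$. The Plancherel measure class is the image of the Lebesgue classes on the spaces $\mathfrak n_\tau^*$. If $\mathfrak j\subset\mathfrak n$ is an ideal and $f([\mathfrak n,\mathfrak j])=0$, then $\pi_f(\exp X)=e^{if(X)}$ for $X\in\mathfrak j$.

A representation of $G$ *lies over $f$* if the spectral measure of its restriction to $N$ is carried by the $G$-orbit of $\pi_f$.

**(T5)** (Mackey [Ma], with the obstruction computed by Duflo [D1]; see also [D2, Ch. II].) Let $\widetilde G_f$ be the double cover of $G_f$ pulled back from the metaplectic cover of $\mathrm{Sp}(\mathfrak n/\mathfrak n_f)$. The preimage of $N_f=\exp\mathfrak n_f$ is $\{\pm1\}\times N_f$, and it carries the character
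$$\theta(\varepsilon,\exp X)=\varepsilon e^{if(X)}.$$
The representations of $G$ lying over $f$ correspond to the representations of $\widetilde G_f$ that restrict to multiples of $\theta$. The correspondence preserves direct sums and intertwiners. It takes $\operatorname{Ind}_N^G\pi_f$ to the representation of $\widetilde G_f$ induced from $\theta$.

**Proposition 5.2.** *Let $G$ be an amenable connected Lie group. Let $\tau\in\Lambda$, $\ell\in\mathfrak g_\tau^*$ and $f=\ell|_{\mathfrak n}$. Then $G_\ell$ is compact if and only if every representation lying over $f$ is subregular. In that case $G\cdot f$ is open in $\mathfrak n^*_\tau$.*

*Proof.* By amenability $G/N$ has compact Lie algebra, so $G/N\cong\mathbb R^r\times K$ with $K$ compact. The unipotent orbit $N\cdot f$ is closed, so $G_fN$ is closed. Thus $L=G_f/N_f$ is a closed subgroup of $G/N$.

Pushing out $\widetilde G_f$ along $\theta$ gives a central extension $E$ of $L$ by $\mathbb T$. Its genuine representations are the representations of $\widetilde G_f$ occurring in (T5). The functionals on $\mathfrak e$ that equal $1$ on the standard generator of $\mathbb T$ correspond equivariantly to the extensions of $f|_{\mathfrak n_f}$ to $\mathfrak g_f$. Let $m$ correspond to $\ell|_{\mathfrak g_f}$.

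We show that each of the two conditions in the proposition is equivalent to
$$G\cdot f\text{ is open in }\mathfrak n_\tau^*\quad\text{and}\quad L_m\text{ is compact.}\tag{5.1}$$

*The representations.* We follow the approach to discrete series in [KL]. If $G\cdot f$ is not open, it is Lebesgue null. By (T4), the representation $\operatorname{Ind}_N^G\pi_f$ is then not subregular, even after restriction to $N$.

If $G\cdot f$ is open, the part of $\lambda_G=\operatorname{Ind}_N^G\lambda_N$ lying over $f$ is a nonzero multiple of $\operatorname{Ind}_N^G\pi_f$. By (T5), a representation lying over $f$ is then subregular exactly when the corresponding genuine representation of $E$ is. Lemma 5.1 gives the equivalence with (5.1).

*The stabilizers.* Since $N$ acts unipotently on $\mathfrak g^*$, we have $G_\ell\cap N=\exp(\mathfrak g_\ell\cap\mathfrak n)$. The space $\mathfrak g_\ell\cap\mathfrak n$ is the annihilator of the tangent space $\mathfrak g\cdot f$. So $G\cdot f$ is open if and only if $\mathfrak g_\ell\cap\mathfrak n=\mathfrak t$, that is, if and only if $G_\ell\cap N$ is compact.

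Next we use a computation of Pukanszky. For the alternating form $\ell([\cdot,\cdot])$, the orthogonal of $\mathfrak n$ is $\mathfrak g_f$, which contains the radical $\mathfrak g_\ell$. The orthogonal of $\mathfrak n_f=\mathfrak n\cap\mathfrak g_f$ is therefore $\mathfrak g_f+\mathfrak n$. For $X\in\mathfrak n_f$, the functional $X\cdot\ell$ vanishes on $\mathfrak n$, so $\exp(X)\cdot\ell=\ell+X\cdot\ell$. Hence
$$N_f\cdot\ell=\{\ell'\in\mathfrak g^*:\ell'=\ell\text{ on }\mathfrak g_f+\mathfrak n\}.$$
It follows that the stabilizer of $m$ in $G_f$ is $G_\ell N_f$. Thus $L_m\cong G_\ell/(G_\ell\cap N)$, and $G_\ell$ is compact exactly when (5.1) holds. ∎

## 6. Proof of the classification

The implication (2)⇒(1) of Theorem A was proved in Section 3.

### (1)⇒(3)

By Proposition 4.1, $G$ is amenable. Fix $\tau$ and replace $G$ by $G/\ker\chi_\tau$. This preserves $(\star)$, the space $\mathfrak g_\tau^*$ and the set $\Sigma_\tau$. The largest central torus of the quotient is $T/\ker\chi_\tau$, because a compact connected nilpotent normal subgroup of $G$ lies in $T$. We may thus assume $\dim\mathfrak t\le1$, with $\tau$ injective on $\mathfrak t$. By (T1), the centre of $\mathfrak g$ is $\mathfrak t$.

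**Claim.** *Only finitely many minimal ideals of $\mathfrak g$ lie in $\mathfrak n$.*

Each such ideal $\mathfrak a$ is central in $\mathfrak n$, so it is an irreducible module for $G/N\cong\mathbb R^r\times K$. Its commutant is $\mathbb R$, $\mathbb C$ or $\mathbb H$, and $\mathbb R^r$ acts through this commutant. Choose an inner product invariant under $K$ and under the norm one elements of the commutant. Then $G$ acts on $\mathfrak a$ by similarities.

If there were infinitely many such ideals, two distinct ones $\mathfrak a,\mathfrak a'$ would be isomorphic as modules. They cannot be trivial modules, since the centre has dimension at most one. So $\mathfrak a\oplus\mathfrak a'$ meets $\mathfrak t$ trivially, and $V=\exp(\mathfrak a\oplus\mathfrak a')$ is a closed normal vector subgroup.

The function $(\xi,\xi')\mapsto|\xi|/|\xi'|$ on $\widehat V$ is $G$-invariant, and its level sets are Lebesgue null. Since $\lambda_G|_V$ is a multiple of $\lambda_V$, this function defines a self-adjoint operator without eigenvalues, affiliated with the centre of $\lambda_G(G)''$. Then $\lambda_G$ has no irreducible subrepresentation. This contradicts (T2) and proves the claim.

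For each of these minimal ideals $\mathfrak a$, the set $\{\ell\in\mathfrak g_\tau^*:\ell|_{\mathfrak a}=0\}$ is empty or a proper affine subspace. It remains to show that $G_\ell$ is compact when $\ell$ lies in none of these sets. By Proposition 5.2 and $(\star)$, it suffices to show that every representation $\pi$ lying over $f=\ell|_{\mathfrak n}$ is mixing.

Suppose such a $\pi$ is not mixing. Lemma 2.2 and (T3) give an ideal $\mathfrak j$ that contains a nonzero ad-nilpotent element and whose analytic subgroup fixes a nonzero vector.

If $\mathfrak j\cap\mathfrak n=0$, then $\mathfrak j$ contains no nonzero abelian ideal of $\mathfrak g$, so $\mathfrak j$ is semisimple. By amenability it is of compact type. It then has no nonzero ad-nilpotent element, a contradiction.

So $\mathfrak j$ contains a minimal ideal $\mathfrak a\subset\mathfrak n$. By (T4), $\exp\mathfrak a$ acts by a nontrivial character in every $\pi_{g\cdot f}$. Hence it fixes no nonzero vector of $\pi$. This contradiction proves (3). ∎

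### (3)⇒(2)

Finite unions of affine subspaces are closed under intersection and satisfy the descending chain condition. So there is a smallest such union containing $\Sigma_\tau$. Call its maximal affine subspaces the *components*. They are proper by (3). A connected group of affine maps preserving $\Sigma_\tau$ permutes the components, and hence preserves each of them. In particular, they are $G$-invariant.

A linear subspace contained in $\Sigma_0$ lies in one component, and that component is linear. This gives:

> **(6.1)** No linear subspace contained in $\Sigma_0$ generates $\mathfrak g_0^*=(\mathfrak g/\mathfrak t)^*$ as a $G$-module.

Suppose $\mathfrak g$ contained an $\mathfrak{sl}_2$-triple $(X_+,H,X_-)$. The vectors of $\mathfrak g_0^*$ killed by $X_+$ would lie in $\Sigma_0$, and they generate $\mathfrak g_0^*$ by highest weight theory. This contradicts (6.1). So $G$ is amenable.

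By Proposition 5.2, membership in $\Sigma_\tau$ now depends only on $\ell|_{\mathfrak n}$. Each component is therefore invariant under translation by the annihilator of $\mathfrak n$. It thus has the form
$$\{\ell:\ell|_{\mathfrak j}=\phi\},$$
where $\mathfrak t\subsetneq\mathfrak j\subset\mathfrak n$, the space $\mathfrak j$ is an ideal of $\mathfrak g$, and $\phi\in\mathfrak j^*$ is $G$-invariant.

The group $J=\exp\mathfrak j$ is closed and noncompact. The kernel $H_\phi$ of its character $e^{i\phi}$ is cocompact in $J$, hence noncompact. By (T4), $\pi_f$ is trivial on $H_\phi$ whenever $f|_{\mathfrak j}=\phi$. As $\tau$ and the component vary, we obtain countably many groups $H_\phi$.

Let $\pi$ be irreducible, with $T$ acting by $\chi_\tau$. By Proposition 5.2, $\mathfrak n^*_\tau$ is the union of the finitely many invariant sets $\{f:f|_{\mathfrak j}=\phi\}$ and countably many open orbits over which every representation is subregular. By irreducibility, the spectral measure of $\pi|_N$ is carried by one of these sets. So $\pi$ is either trivial on some $H_\phi$ or a discrete series. This is (II). ∎

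### Disconnected groups

The statement of Theorem A about arbitrary Lie groups follows from (T1) and Proposition 3.2.

Let $G$ be almost connected. By the Gleason–Yamabe theorem it has arbitrarily small compact normal subgroups $K$ with $G/K$ Lie. In any representation, the vectors fixed by these subgroups span a dense subspace. If every such $G/K$ satisfies $(\star)$, a mixing representation of $G$ is therefore generated by subregular subrepresentations, so it is subregular. The converse follows from (T1). This completes the proof of **Theorem A**.

Suppose in addition that $G$ is second countable and satisfies $(\star)$. Choose a sequence $K_n$ of such subgroups shrinking to $\{1\}$. Every irreducible representation $\pi$ factors through some $G/K_n$. Its restriction to $(G/K_n)^\circ$ is a finite sum of irreducible representations.

If all these summands are discrete series, then $\pi$ is a discrete series. Otherwise one summand is trivial on a subgroup supplied by (II) for $(G/K_n)^\circ$. The preimages in $G$ of all these subgroups, for all $n$, give (II′). This completes the proof of **Theorem B**. ∎

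## 7. Examples

**Proof of Theorem C(1).** Let $\alpha$ be irrational and let $R_t=\operatorname{diag}(e^{it},e^{i\alpha t})$. The Mautner group $M=\mathbb C^2\rtimes_R\mathbb R$ is not of type I. Let $Q=M\times\mathbb R_{>0}$ act linearly on $V^*=\mathbb C^2\times\mathbb R\times\mathbb R$ by
$$(w,t,r)\cdot(x,y,s)=r\,(R_tx+sw,\ y+st,\ s).$$
Form $G=V\rtimes Q$ using the dual action. This is a simply connected solvable Lie group of dimension $12$. It has $M$ as a quotient, so it is not of type I.

The group $Q$ acts simply transitively on each of the half-spaces $\{s>0\}$ and $\{s<0\}$. For an irreducible representation of $G$, the spectral measure on $V^*$ is carried by one of these half-spaces or by $\{s=0\}$.

In the first case the representation is induced from a character of $V$ with open orbit, so it is contained in $\lambda_G$. In the second case it is trivial on the line in $V$ annihilated by $\{s=0\}$. Theorem B gives $(\star)$. ∎

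Groups not of type I with the weaker properties of having a completely reducible regular representation, or open coadjoint orbits, appear in [BT1] and [BB].

**Proof of Theorem C(4).** Let $\mathfrak g$ have basis $H,X,Y,Z,W$ and nonzero brackets
$$[H,X]=-X,\quad[H,Y]=2Y,\quad[H,Z]=Z,\quad[X,Y]=Z,\quad[X,Z]=W.$$
Let $G$ be the quotient of the corresponding simply connected group by $\exp(2\pi\mathbb ZW)$. Then $T=\exp\mathbb RW$, and $G/T$ is exponential solvable.

Put $y=\ell(Y)$, $z=\ell(Z)$ and $w=\ell(W)$. The Pfaffian of $\ell([\cdot,\cdot])$ on $\mathfrak g/\mathfrak t$ is
$$z^2-2yw.$$
For $G/T$ we have $w=0$, so the zero set is the hyperplane $z=0$ and $(\star)$ holds. Indeed, $G/T$ is the group of [K1, Theorem 2].

For $G$, take the character of $T$ with $w=1$. Wherever $z^2=2y$ we have $\mathfrak g_\ell\ne\mathfrak t$. Then $G_\ell$ is not compact, since $G/T$ has no nontrivial compact subgroup. This parabolic cylinder lies in no finite union of affine hyperplanes. By Theorem A, $G$ fails $(\star)$. ∎

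Knudby showed that the minimal parabolic subgroup of $\mathrm{SL}_3(\mathbb R)$ fails $(\star)$ [K2, §3]. Theorem A extends this to all of higher rank.

**Corollary 7.1.** *Let $S$ be a connected simple Lie group with finite centre and real rank at least two. No parabolic subgroup of $S$ satisfies $(\star)$.*

*Proof.* Non-minimal parabolic subgroups are not amenable, so they fail $(\star)$ by Theorem C(3).

Let $\mathfrak p=\mathfrak m\oplus\mathfrak a\oplus\mathfrak n$ be minimal, and let $\beta$ be the highest restricted root. The centralizer of $\mathfrak n$ in $\mathfrak s$ is the root space $\mathfrak s_\beta$. By Engel's theorem, every nonzero ideal of $\mathfrak p$ meets $\mathfrak s_\beta$ nontrivially. In particular, $\mathfrak p$ has zero centre.

Consider the functionals on $\mathfrak p$ that vanish on $\mathfrak m\oplus\mathfrak a$ and on all root spaces other than $\mathfrak s_\beta$. No nonzero ideal is annihilated by all of them, so they generate $\mathfrak p^*$ as a module. They are all fixed by the noncompact group $\exp(\ker\beta)$. Thus (6.1) fails, and so does $(\star)$. ∎
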